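\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Local Equivalence in Hilbert Space:\\ A Uniqueness Theorem for Minimal Coupling\\ and the Aharonov-Bohm Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives the generalized principle of equivalence a quantitative form. The law of a quantum particle is compared with the free law in laboratories of size $\ell$, up to a measurable change of representation. It is shown that agreement to order $\ell^2$ is necessary and sufficient for minimal coupling to a $U(n)$ gauge field of bounded strength, together with a bounded potential in the Schr\"odinger case. The law is assumed to be local or causal, but no differential equation, bundle or connection is presupposed. For a Dirac particle the principle excludes anomalous magnetic moments, and its approximate validity at a single scale already implies approximate minimal coupling. The consequences for the Aharonov-Bohm effect are discussed.
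\end{abstract}

\section{Introduction}

Hetzroni \cite{hetzroni} obtained the electromagnetic coupling of a Schr\"odinger particle from generalized principles of relativity and of equivalence. His derivation finds the terms that a local phase transformation adds to the free equation, postulates an interaction of the same form, and drops the condition that its coefficients form a gradient. As he notes, the principles so formulated do not determine the interaction uniquely. Non-uniqueness is a standing objection to the gauge argument \cite{martin}, and the recent reconstruction of that argument by Weatherall and Feintzeig \cite{wf} expressly makes no claim to remove it.

In this paper I show that a quantitative principle of equivalence does determine the form of the interaction. I begin with an unknown law and ask only that small laboratories be nearly unable to distinguish it from the free law. Theorem~\ref{thmS} finds all the non-relativistic laws with this property. Theorem~\ref{thmD} does the same for a Dirac particle, and includes an error estimate for the case in which the principle is known only at one scale. In both cases the bundle, the connection and the bound on its curvature are constructed from the law. I then apply the results to the Aharonov-Bohm effect \cite{ab}.

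\section{The principles}

\subsection{Symmetries: The Rigidity of the Free Law}

Space is $M=\R^d/\Lambda$, where $\Lambda$ is a discrete, possibly trivial, group of translations. The particle has $n$ internal components, and $n=1$ corresponds to electromagnetism. As in \cite{hetzroni}, changes of representation are diagonal in position. A \emph{change of representation} is thus a Borel function $g$ with values in $U(n)$. It need not be continuous.

We consider two free laws, with $\hbar=1$.
\begin{itemize}
\item For a Schr\"odinger particle of mass $1/2$, the free energy is $\|\partial\psi\|^2$, where $\partial$ is the ordinary gradient. It is defined on the space $H^1_c$ of compactly supported Sobolev functions. We put $X=M$.
\item For a Dirac particle the Hilbert space is $L^2(M;S\otimes\C^n)$, and $U_0(t)=e^{-itH_0}$ with $H_0=-i\alpha\cdot\partial+m\beta$. Here $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting Hermitian involutions on the spinor space $S$. Changes of representation act on $\C^n$ and may depend on time. We put $X=\R\times M$, with the distance $\max(|t-t'|,|x-x'|)$.
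\end{itemize}
A \emph{laboratory} of size $\ell$ is an open ball $B(z,\ell)\subset X$. In the Dirac case it is the product $I\times\Sigma$ of a time interval and a spatial ball. Laboratories are always small compared with the periods of $M$.

For a function $f$ on a ball $B$, let $N_B(f)$ be the root mean square of $|f|$ in the Schr\"odinger case, and $\sup_t\operatorname{ess\,sup}_x|f|$ in the Dirac case. The letter $C$ denotes constants that depend only on $d$ and $n$.

Constant changes of representation are symmetries of the free laws. The first step is to show that every approximate symmetry is close to one of them, with an error that is linear in the violation.

\begin{lemma}\label{rigS}
Let $h$ be a change of representation on $B(z,4\rho)\subset M$ which maps $H^1_c$ of this ball onto itself, and suppose that
$\bigl|\|\partial(h\psi)\|^2-\|\partial\psi\|^2\bigr|\le\eps\|\partial\psi\|^2$ there, with $\eps\le1/2$. Then for some $c\in U(n)$, on $B=B(z,\rho)$,
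\[
\rho\,N_B(\partial h)+N_B(h-c)\le C\eps .
\]
\end{lemma}

\begin{proof}
Rescale to $\rho=1$, $z=0$, and write $B_3=B(0,3)$. Applying $h$ to cutoff functions shows that $h\in H^1(B_3)$. By polarization,
\[
|\langle\partial(h\psi),\partial(h\varphi)\rangle-\langle\partial\psi,\partial\varphi\rangle|\le\eps\|\partial\psi\|\|\partial\varphi\|.
\]
Take $\psi=\zeta fv$, where $\zeta$ is a fixed cutoff equal to $1$ on $B_3$, $v$ is a constant unit vector, and $f\in\{1,x_1,\dots,x_d\}$. Take $\varphi=h^{-1}\eta$ with $\eta\in H^1_c(B_3)$. Then $\langle\partial\psi,\partial\varphi\rangle=0$ and $\|\partial\varphi\|\le\sqrt2\|\partial\eta\|$. Hence $\Delta(fh)$ has norm at most $C\eps$ in $H^{-1}(B_3)$. So does $2\partial_jh=\Delta(x_jh)-x_j\Delta h$.

Write $h=h_1+h_2$, with $h_1\in H^1_0(B_3)$ and $h_2$ harmonic. Then $\|h_1\|_{H^1}\le C\eps$. The harmonic function $\partial_jh_2$ therefore has $H^{-1}$ norm at most $C\eps$. The mean value property, with a smooth radial weight, gives $|\partial_jh_2|\le C\eps$ on $B$. This proves the gradient bound. By Poincar\'e's inequality $h$ is within $C\eps$ of its mean, and we take for $c$ a value of $h$ that is within $C\eps$ of the mean.
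\end{proof}

\begin{lemma}\label{rigD}
Let $h$ be a change of representation on $B(z,2\rho)=I\times\Sigma$, and suppose that
\[
\bigl\|1_\Sigma\bigl(h(t)U_0(t-s)-U_0(t-s)h(s)\bigr)1_\Sigma\bigr\|\le\eps\qquad(s,t\in I).
\]
Then $N_{B(z,\rho)}(h-c)\le7\eps$ for some $c\in U(n)$.
\end{lemma}

\begin{proof}
By finite propagation speed we may work in $\R^d$. Let $k$ be a unit vector and $u$ a unit spinor with $(\alpha\cdot k)u=u$. At momentum $\lambda k+\xi$, as $\lambda\to\infty$, the positive energy is $\lambda+k\cdot\xi+o(1)$, and its spectral projection tends to $(1+\alpha\cdot k)/2$. Dominated convergence in momentum space gives, for every $\varphi\in L^2(\R^d;\C^n)$,
\[
e^{-i\lambda(k\cdot x-\tau)}U_0(\tau)\bigl(e^{i\lambda k\cdot x}u\otimes\varphi\bigr)\longrightarrow u\otimes\varphi(\cdot-\tau k)\quad\text{in }L^2 .
\]
Apply this to $\varphi$ and to $h(s)\varphi$, with $\varphi$ supported in $\Sigma$. The hypothesis becomes a bound on a multiplication operator, namely
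\begin{equation}\label{null}
|h(t,x+(t-s)k)-h(s,x)|\le\eps
\end{equation}
for almost every $x$ such that both spatial arguments lie in $\Sigma$.

Two simultaneous points $(s,x)$ and $(s,x+a)$ of $B(z,\rho)$ are joined by light rays to $(s+|a|/2,x+a/2)$. So, for each $s$ and $a$, the two values of $h$ differ by at most $2\eps$ for almost every $x$. By Fubini's theorem $h(s,\cdot)$ is within $2\eps$ of some $c(s)\in U(n)$. If $t_0$ is the central time and $|t-t_0|<\rho$, then \eqref{null} applies on a set of positive measure in $B(z,\rho)$, and gives $|c(t)-c(t_0)|\le5\eps$. Take $c=c(t_0)$.
\end{proof}

\subsection{Non-Symmetries: A Quantitative Principle of Equivalence}

Principles of equivalence for gauge interactions go back at least to Mack \cite{mack} and Lyre \cite{lyre}. Paunkovi\'c and Vojinovi\'c \cite{pv} state one as the local identity of the equations of motion with the free ones, and observe that explicit couplings to the field strength violate it. March and Weatherall \cite{mw} prove a uniqueness theorem for minimal coupling to a metric, within a class of natural first-order equations. In these approaches the geometric field and the differential equation are given in advance. The difficulties of saying in what sense such equations are locally free are examined by Fletcher and Weatherall \cite{fw}.

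The closest earlier uniqueness result for a quantum particle is Jauch's theorem \cite{jauch}, developed further by Nistic\`o \cite{nistico}. It derives the electromagnetic Hamiltonian from an exact Galilean transformation law for the velocity. The hypothesis used here is instead an inequality, and it applies to relativistic particles as well.

\medskip\noindent
\emph{\textbf{Quantitative principle of equivalence}: Every laboratory of size $\ell$ admits a representation in which the law agrees with the free law up to an error $\eps(\ell)$.}
\medskip

No relation is assumed between the representations used in different laboratories. It remains to say what a law is, and how the error is measured.

A \emph{local law} on an open set $\Omega\subset M$ is a Hermitian form $q$, the energy at a given instant, on a linear space $\D$ of compactly supported elements of $L^2(\Omega;\C^n)$. We require that $\D$ be stable under multiplication by smooth functions, and that $q(\psi,\varphi)=0$ when the supports are disjoint. Write $q(\psi)=q(\psi,\psi)$, and let $\D_B$ consist of the elements of $\D$ supported in $B$. The principle holds in $B$ with error $\eps$ if some change of representation $g$ maps $\D_B$ onto $H^1_c(B)$ and satisfies
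\begin{equation}\label{ES}
\bigl|q(\psi)-\|\partial(g\psi)\|^2\bigr|\le\eps\,\|\partial(g\psi)\|^2\qquad(\psi\in\D_B).
\end{equation}
Thus all energies in the laboratory have their free values, up to a relative error $\eps$.

A \emph{causal law} is a family of unitary operators $U(t,s)$ on $L^2(M;S\otimes\C^n)$ with $U(t,s)U(s,u)=U(t,u)$, such that $U(t,s)$ enlarges supports by a distance of at most $|t-s|$. Neither continuity in time nor the existence of a Hamiltonian is assumed. The principle holds in $I\times\Sigma$ with error $\eps$ if, for some change of representation $g$,
\begin{equation}\label{ED}
\bigl\|1_\Sigma\bigl(g(t)U(t,s)g(s)^{-1}-U_0(t-s)\bigr)1_\Sigma\bigr\|\le\eps\qquad(s,t\in I).
\end{equation}
Thus all amplitudes for preparation and detection in the laboratory have their free values, up to an error $\eps$.

\section{Applying the principles in Hilbert space and the AB effect}

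\subsection{A quantum particle on a ring}

The simplest case is a local law on a ring of radius $R$ that satisfies \eqref{ES} with $\eps=0$ on all short arcs. By Lemma~\ref{rigS}, the representations of two overlapping arcs differ by a constant. Going around the ring, we can absorb all of these constants except the last, which we write as $e^{i\Theta}$ with $\Theta$ Hermitian. Spreading this factor evenly around the ring gives a single representation $\gamma$ in which, with $s$ the arc length,
\[
q(\psi)=\int\Bigl|\Bigl(\partial_s-\frac{i\Theta}{2\pi R}\Bigr)\gamma\psi\Bigr|^2ds .
\]
The energy levels are $R^{-2}(k-\vartheta/2\pi)^2$, where $k\in\mathbb Z$ and $\vartheta$ is an eigenvalue of $\Theta$. For $n=1$ this is the flux-threaded ring of \cite{hetzroni}, now obtained as the general solution of the principle.

When $\eps>0$, neighbouring representations differ by functions that are only approximately constant and may be discontinuous. The next subsection extracts a connection from such data.

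\subsection{From laboratories to a gauge field}

A \emph{gauge field} $(E,\nabla)$ is a Hermitian vector bundle of rank $n$, with $C^1$ transition functions, and a unitary connection $\nabla=\partial-iA$ with continuous coefficients. Its strength $F=dA-iA\wedge A$ is understood as a distribution. A \emph{representation in $E$} is a Borel family of unitary maps $\gamma(z):\C^n\to E_z$. We regard a unitary frame as a map $e:\C^n\to E$, so that $|\nabla e|=|A|$ in that frame.

We first recall the radial gauge, in the regularity needed here.

\begin{lemma}\label{radial}
If $|F|\le b$ near the closure of a ball of radius $\ell$, then the ball has a Lipschitz unitary frame in which $|A|\le Cb\ell$.
\end{lemma}

\begin{proof}
For a smooth connection, the radial gauge about the origin satisfies $A_\mu(z)=\int_0^1sz^\nu F_{\nu\mu}(sz)\,ds$. In general, mollify $A$ in a fixed frame. Since $A$ is continuous, the mollified connections have strength at most $b+o(1)$. The transformations to their radial gauges are uniformly Lipschitz, because the potentials before and after the transformation are uniformly bounded. A uniform limit of a subsequence gives the frame.
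\end{proof}

Suppose now that a change of representation $g_{z,r}$ is given on each laboratory $B(z,200r)$. Call the family \emph{coherent with error $\delta(r)$} if, whenever $z$ and $w$ are within distance $10r$ and $r'\in\{r,r/2\}$, there is $c\in U(n)$ with
\begin{equation}\label{coh}
N_{B(z,20r)}\bigl(g_{z,r}\,g_{w,r'}^{-1}-c\bigr)\le\delta(r).
\end{equation}
Representations that satisfy the principle with a small nondecreasing error $\eps$ are coherent, with $\delta(r)=C\eps(200r)$. Indeed, both laboratories contain $B(z,80r)$, on which $g_{z,r}g_{w,r'}^{-1}$ is an approximate symmetry of the free law. Lemma~\ref{rigS} or Lemma~\ref{rigD} then applies.

At each scale $r$, fix a maximal $r$-separated set $\{z_j\}\subset X$, so that the balls $B(z_j,r)$ cover $X$. Fix smooth real functions $\chi_j$ supported in $B(z_j,2r)$, with $\sum\chi_j^2=1$ and with derivatives of order $p\le2$ bounded by $Cr^{-p}$. Put $B_j=B(z_j,3r)$ and $g_j=g_{z_j,r}$. Each $B_j$ meets at most $C$ others.

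The next lemma adapts a known construction from the theory of almost flat bundles \cite{cgm,hunger,sp}, using the projected connection of \cite{nr}. What matters for us is that it also controls the measurable maps $g_j$.

\begin{lemma}\label{one}
Suppose that \eqref{coh} holds at one scale $r$, for $r'=r$, with $\delta$ below a constant depending on $d$ and $n$. Then there are a smooth gauge field $(E,\nabla)$, a representation $\gamma$ in $E$, and smooth unitary frames $e_j$ on $B_j$, such that
\begin{equation}\label{model}
|F|\le C\delta/r^2,\qquad|\nabla e_j|\le C\delta/r,\qquad N_{B_j}(\gamma-e_jg_j)\le C\delta .
\end{equation}
\end{lemma}

\begin{proof}
Choose constants $c_{ij}$ approximating $g_ig_j^{-1}$ as in \eqref{coh}, with $c_{ii}=1$ and $c_{ji}=c_{ij}^{-1}$. If $\chi_i$ and $\chi_k$ do not vanish identically on $B_j$, apply $N_{B_j}$ to the identity $g_ig_k^{-1}=(g_ig_j^{-1})(g_kg_j^{-1})^{-1}$. This gives
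\begin{equation}\label{cocycle}
|c_{ik}-c_{ij}c_{kj}^{-1}|\le C\delta .
\end{equation}
On $\bigoplus_i\C^n$ consider the smooth Hermitian matrix $T=(\chi_i\chi_kc_{ik})_{i,k}$. On $B_j$ consider also the column $\Phi_j=(\chi_ic_{ij})_i$, which is an isometry from $\C^n$. Only a bounded number of entries are nonzero on $B_j$. Write $O_2(\delta)$ for a function whose derivatives of order $p\le2$ are bounded by $C\delta r^{-p}$. By \eqref{cocycle}, $T=\Phi_j\Phi_j^*+O_2(\delta)$.

Let $P$ be the spectral projection of $T$ for the eigenvalues above $1/2$. By the Riesz formula, $P$ is smooth, has rank $n$, and equals $\Phi_j\Phi_j^*+O_2(\delta)$. Let $E$ be its range and let $\nabla=P\partial$. Then
\[
e_j=P\Phi_j(\Phi_j^*P\Phi_j)^{-1/2}=\Phi_j+O_2(\delta)
\]
is a unitary frame. Since $\Phi_j^*\partial\Phi_j=\sum_i\chi_i\partial\chi_i=0$, the connection form $e_j^*\partial e_j$ is bounded by $C\delta/r$ and its derivative by $C\delta/r^2$. This proves the first two estimates.

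The measurable column $\Phi=(\chi_ig_i)_i$ is defined on all of $X$, and $N_{B_j}(\Phi-e_jg_j)\le C\delta$ for every $j$. Define $\gamma(z)=e_k(z)g_k(z)$, where $k$ is the first index with $z\in B(z_k,r)$. Comparing both $e_kg_k$ and $e_jg_j$ with $\Phi$ proves the third estimate.
\end{proof}

We now compare successive scales, in the manner of Campanato \cite{campanato}.

\begin{lemma}\label{all}
Let $r_k=2^{-k}r_0$. Suppose that the family is coherent at these scales, with $\delta$ nondecreasing, $\delta(r_0)$ small, and $\sum_k\delta(r_k)/r_k<\infty$. Then the bundles given by Lemma~\ref{one} can be identified with one smooth bundle $E$ so that the connections $\nabla_k$ converge uniformly to a connection $\nabla$, and the representations $\gamma_k$ converge to a representation $\gamma$ in every $N_B$.

If $\delta(r)=Kr^2$, the limits $\nabla$ and $\gamma$ satisfy \eqref{model} at every scale $r_k$. In particular, $|F|\le CK$.
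\end{lemma}

\begin{proof}
Let $(E,\nabla,\gamma)$ and $(E',\nabla',\gamma')$ belong to the scales $r$ and $r/2$, and put $\delta=\delta(r)$ and $h=\gamma'\gamma^{-1}$. We approximate $h$ by a smooth isomorphism. Maps from $E$ to $E'$ are differentiated with the connection induced by $\nabla$ and $\nabla'$.

For each index $a$ at scale $r/2$, choose an index $j$ at scale $r$ with $z_a\in B(z_j,r)$. Then $B_a\subset B_j$. Let $c_a$ be the constant that approximates $g_ag_j^{-1}$, and put $v_a=e'_ac_ae_j^{-1}$. By \eqref{coh} and \eqref{model},
\[
N_{B_a}(h-v_a)\le C\delta,\qquad|\nabla v_a|\le C\delta/r .
\]
If $z\in\supp\chi_a\cap\supp\chi_b$, then $B(z,r/2)\subset B_a\cap B_b$. On this ball $N(v_a-v_b)\le C\delta$, and $|v_a-v_b|$ has Lipschitz constant at most $C\delta/r$. Hence $|v_a(z)-v_b(z)|\le C\delta$.

It follows that $w=\sum_a\chi_a^2v_a$ satisfies $|w-v_b|\le C\delta$ on $\supp\chi_b$, and that
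\[
|\nabla w|=\Bigl|\sum_a\partial(\chi_a^2)(v_a-v_b)+\sum_a\chi_a^2\nabla v_a\Bigr|\le C\delta/r .
\]
The smooth unitary map $v=w(w^*w)^{-1/2}$ obeys the same bounds. Identify $E'$ with $E$ by means of $v$. Then
\[
|\nabla'-\nabla|\le C\delta/r,\qquad N_B(\gamma'-\gamma)\le C\delta .
\]
The second bound holds on every ball of radius $r$, and hence, by covering, on larger balls.

Summing over scales proves convergence. If $\delta(r)=Kr^2$, the sums from scale $r_k$ onward are at most $CKr_k$ and $CKr_k^2$, which gives the last two estimates in \eqref{model} for the limits. Finally, uniform convergence of the potentials implies convergence of the strengths as distributions, so $|F|\le CK$.
\end{proof}

At scale $r$, these constructions involve only data within a fixed multiple of $r$ from the point in question. Both lemmas therefore hold on a ball whenever the data are given on a larger ball and $r_0$ is small enough.

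\subsection{A Schr\"odinger particle coupled to a gauge field}

\begin{theorem}\label{thmS}
For a local law $q$ on an open set $\Omega\subset M$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every point has a neighbourhood and a constant $K$ such that \eqref{ES} holds, with $\eps=K\ell^2$, in all sufficiently small laboratories in that neighbourhood.
\item[(ii)] There are a gauge field $(E,\nabla)$ with locally bounded strength, a locally bounded Hermitian endomorphism $V$ of $E$, and a representation $\gamma$ in $E$, such that $\gamma\D=H^1_c(\Omega;E)$ and
\begin{equation}\label{law}
q(\psi)=\|\nabla\gamma\psi\|^2+\langle\gamma\psi,V\gamma\psi\rangle .
\end{equation}
\end{enumerate}
The data in (ii) are unique up to a $C^1$ unitary isomorphism of bundles. Where (i) holds with constant $K$, one has $|F|+|V|\le CK$. Conversely, a bound $|F|+|V|\le b$ allows $K=Cb$.
\end{theorem}

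\begin{proof}
Assume (ii). In a small laboratory, take the frame $e$ of Lemma~\ref{radial}, and put $g=e^{-1}\gamma$ and $\varphi=g\psi$. The left side of \eqref{ES} is at most
\[
Cb\ell\,\|\varphi\|\|\partial\varphi\|+C(b^2\ell^2+b)\|\varphi\|^2 .
\]
Since $\|\varphi\|\le C\ell\|\partial\varphi\|$, this proves (i) with $K=Cb$ when $b\ell^2\le1$.

Assume (i), and work first on a small ball with a single constant $K$. Lemma~\ref{all} gives $(E,\nabla,\gamma)$ with $|F|\le CK$. We must show that $q$ is related to these data by \eqref{law}.

\emph{Step 1: Regularity.} Fix an index $j$ at scale $r_k$. Put $W=B(z_j,6r_k)$ and $\theta=g_j\gamma^{-1}$. We claim that $\theta$ is of class $H^1$ on $W$, and that
\begin{equation}\label{theta}
N_W(\nabla\theta)\le CKr_k .
\end{equation}
Let $i$ range over the indices at a scale $r_p\le r_k$ for which $\supp\chi_i$ meets $W$. Put $h_i=g_jg_i^{-1}$, which is of class $H^1$ near $\supp\chi_i$, and $\theta_i=g_i\gamma^{-1}$. Then $\theta=h_i\theta_i$, and $N_{B_i}(\theta_i-e_i^{-1})\le CKr_p^2$. Hence
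\[
\theta^{(p)}=\sum_i\chi_i^2h_ie_i^{-1}
\]
converges to $\theta$ in $L^2(W)$ as $p\to\infty$. Since $\sum_i\partial(\chi_i^2)=0$,
\[
\nabla\theta^{(p)}=\sum_i\partial(\chi_i^2)h_i(e_i^{-1}-\theta_i)+\sum_i\chi_i^2h_i\nabla e_i^{-1}+\sum_i\chi_i^2(\partial h_i)e_i^{-1}.
\]
By \eqref{model} and bounded overlap, the first two sums have $N_W\le CKr_p$. The third is bounded pointwise by $G_p=\sum_i\chi_i^2|\partial h_i|$.

The gradient estimate of Lemma~\ref{rigS} gives $N_W(G_k)\le CKr_k$. If $a$ is an index at scale $r_p$ and $i$ is one at scale $r_{p+1}$, then $h_i=h_a(g_ag_i^{-1})$. Therefore
\[
G_{p+1}\le G_p+\sum_{a,i}\chi_a^2\chi_i^2\,|\partial(g_ag_i^{-1})| ,
\]
and by Lemma~\ref{rigS} the last sum has $N_W\le CKr_p$. Summing over $p$ and passing to a weak limit proves \eqref{theta}.

\emph{Step 2: The remainder is a potential.} Let $\varphi$ be a smooth compactly supported section of $E$, and put $\varphi_j=\chi_j^2\varphi$ at a small scale $r=r_k$. By Step 1, $\theta\varphi_j\in H^1_c(W)$. Hence $\gamma^{-1}\varphi_j\in\D$, and so $\gamma^{-1}\varphi\in\D$. On such sections define
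\[
w(\varphi,\varphi')=q(\gamma^{-1}\varphi,\gamma^{-1}\varphi')-\langle\nabla\varphi,\nabla\varphi'\rangle .
\]
This form is local. Thus $w(\varphi,\varphi)$ is the sum of $w(\varphi_i,\varphi_j)$ over pairs with intersecting supports, and for such a pair both supports lie in $W=B(z_j,6r)$.

Let $\mu_j=\sup_W(|\varphi|+r|\nabla\varphi|)$. In the identity $\partial(\theta\varphi_i)=\theta\nabla\varphi_i+(\nabla\theta)\varphi_i$, the first term has norm at most $C\mu_jr^{d/2-1}$. By \eqref{theta}, the second has norm at most $CK\mu_jr^{d/2+1}$. The polarized form of \eqref{ES} now gives, for $Kr^2\le1$,
\[
|w(\varphi_i,\varphi_j)|\le CK\mu_j^2r^d .
\]
Sum over the pairs and let $r\to0$. The balls $B(z_j,r/2)$ are disjoint, so comparison with a Riemann sum yields
\[
|w(\varphi,\varphi)|\le CK\|\varphi\|^2 .
\]
Thus $w$ is the form of a bounded self-adjoint operator $V$ with $\|V\|\le CK$. By locality, $V$ commutes with the indicator function of every cube. It therefore commutes with all scalar multiplication operators, and is itself multiplication by a field of Hermitian matrices.

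\emph{Step 3: The domain.} For smooth $\varphi$ supported in $W$, \eqref{ES} and Step 2 bound $\|\partial(\theta\varphi)\|$ by a multiple of $\|\varphi\|_{H^1}$. By density, $\theta$ maps $H^1_c(W;E)$ into $H^1_c(W)$, and \eqref{law} extends to these sections.

The same bound holds for $\|(\nabla\theta)\varphi\|$. Apply it to $\varphi=fe$, where $f$ is a scalar function and $e$ ranges over the vectors of a smooth frame. This bounds $\|f\nabla\theta\|$ by a multiple of $\|f\|_{H^1}$. Since $\nabla\theta^{-1}=(\nabla\theta)^*$, the inverse map also preserves $H^1_c$. Thus $\gamma\D_W=H^1_c(W;E)$. The partition of unity and locality extend this identity, and \eqref{law}, to the ball on which we are working.

\emph{Step 4: Uniqueness and patching.} Suppose that $q$ has two descriptions \eqref{law} on an open set. In local frames, $h=\gamma'\gamma^{-1}$ is of class $H^1$. Put $\tilde A=h^{-1}A'h+ih^{-1}\partial h$. For all test functions $\varphi$,
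\[
\|(\partial-i\tilde A)\varphi\|^2+\langle\varphi,h^{-1}V'h\varphi\rangle=\|(\partial-iA)\varphi\|^2+\langle\varphi,V\varphi\rangle .
\]
Replace $\varphi$ by $e^{i\lambda x_j}\varphi$. The terms linear in $\lambda$ give $\tilde A_j=A_j$, and the remaining terms give $h^{-1}V'h=V$. Hence $\partial h=i(A'h-hA)$, so $h$ is locally Lipschitz, and then $C^1$. This proves uniqueness. It also shows that the descriptions obtained on different balls patch together, with the maps $h$ as transition functions.
\end{proof}

For $n=1$, \eqref{law} is the energy of the Hamiltonian $(p-A)^2+V$ obtained in \cite{hetzroni}, where $V$ is the counterpart of a time-dependent phase. The theorem shows that there are no other solutions. For $n=2$ the matrix $V$ can contain a Zeeman term with any coefficient, so the non-relativistic principle does not fix the magnetic moment. The relativistic principle does.

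\subsection{A Dirac particle and the uniqueness of minimal coupling}

Given a gauge field on $\R\times M$, let $U_\nabla(t,s)$ be the propagator of the minimally coupled equation
\[
i\nabla_t\psi=(-i\alpha\cdot\nabla+m\beta)\psi .
\]
It is constructed locally by the Dyson series, and globally by finite propagation speed. It is unitary and causal. By Duhamel's formula, a change of the potential by at most $a$ in the region reached by a normalized solution changes that solution by at most $Ca|t-s|$. For a representation $\gamma$, write $U_\nabla^\gamma(t,s)=\gamma(t)^{-1}U_\nabla(t,s)\gamma(s)$.

\begin{theorem}\label{thmD}
Let $U$ be a causal law. There is $\eps_0>0$, depending only on $d$ and $n$, for which the following hold.
\begin{enumerate}
\item[(a)] If \eqref{ED} holds with error $\eps\le\eps_0$ in all laboratories of one size $\ell$, there are a smooth gauge field and a representation $\gamma$ such that, for all $s$ and $t$,
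\begin{equation}\label{stab}
|F|\le\frac{C\eps}{\ell^2},\qquad\|U(t,s)-U_\nabla^\gamma(t,s)\|\le C\eps\Bigl(1+\frac{|t-s|}{\ell}\Bigr).
\end{equation}
Conversely, \eqref{stab} implies \eqref{ED} at size $\ell$ with error $C\eps$.
\item[(b)] If \eqref{ED} holds in all sufficiently small laboratories, with a nondecreasing error satisfying $\int_0\eps(\ell)\ell^{-2}d\ell<\infty$, then $U=U_\nabla^\gamma$ exactly, for some gauge field and representation.
\item[(c)] The principle holds in all sufficiently small laboratories with $\eps=K\ell^2$, for some $K$, if and only if $U=U_\nabla^\gamma$ for a gauge field of bounded strength. Given $K$, one obtains $|F|\le CK$. Given $|F|\le b$, one may take $K=Cb$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $r=\ell/200$. Lemmas~\ref{rigD} and \ref{one} give $(E,\nabla,\gamma)$ satisfying \eqref{model} with $\delta=C\eps$.

Let $|t-s|\le r/2$, and let $\psi$ be supported within $r/2$ of a point $x$. Choose $j$ with $(s,x)\in B(z_j,r)$. Under all the evolutions considered, $\psi$ stays inside $B_j$. Consider the four vectors
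\begin{gather*}
U(t,s)\psi,\qquad g_j(t)^{-1}U_0(t-s)g_j(s)\psi,\\
g_j(t)^{-1}e_j(t)^{-1}U_\nabla(t,s)e_j(s)g_j(s)\psi,\qquad U_\nabla^\gamma(t,s)\psi .
\end{gather*}
Each is within $C\eps\|\psi\|$ of the next. The first comparison is \eqref{ED}. The second is Duhamel's estimate with $|\nabla e_j|\le C\eps/r$. The third is the last estimate in \eqref{model}.

Decompose an arbitrary $\psi$ into pieces $\psi_a$ supported on disjoint sets, each contained in a ball of radius $r/2$, such that the concentric balls of radius $r$ have bounded overlap. The difference $Z=U(t,s)-U_\nabla^\gamma(t,s)$ is causal, so the supports of the $Z\psi_a$ also have bounded overlap. Hence
\[
\|Z\psi\|^2\le C\sum_a\|Z\psi_a\|^2\le C\eps^2\|\psi\|^2 .
\]
Dividing a longer time interval into steps of length at most $r/2$ and using unitarity proves \eqref{stab}.

For the converse, suppose that $|F|\le b$. Take the frame $e$ of Lemma~\ref{radial} on $B(z,4\ell)$, and put $g=e^{-1}\gamma$. Duhamel's estimate shows that $U_\nabla^\gamma$ satisfies \eqref{ED} in $B(z,\ell)$ with error $Cb\ell^2$. Add to this the difference between $U$ and $U_\nabla^\gamma$.

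(b) The integral condition implies the summability required in Lemma~\ref{all}. Thus $\nabla_k\to\nabla$ uniformly. In the Dirac case the covering estimate for $N_B$ is an estimate of a supremum, so $\gamma_k(t)\to\gamma(t)$ in $L^\infty(M)$ for every $t$. Consequently $U_{\nabla_k}^{\gamma_k}(t,s)\to U_\nabla^\gamma(t,s)$ in operator norm. The same sequence converges to $U(t,s)$ by \eqref{stab}, since $\eps(\ell)/\ell\to0$.

(c) One direction follows from (b) and the last assertion of Lemma~\ref{all}. The other was shown at the end of the proof of (a).
\end{proof}

The rate in (b) cannot be weakened to $O(\ell)$. For the familiar non-minimal couplings, the threshold can be located exactly.

\begin{proposition}\label{pauli}
Let $U$ be the propagator of $H_0+Y(t,x)$, where $Y$ is a bounded continuous Hermitian matrix on $S\otimes\C^n$. The principle always holds with error $O(\ell)$. It holds with error $o(\ell)$ in the laboratories centred at $z$ if and only if
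\begin{equation}\label{minimal}
Y(z)=1\otimes a_0+\sum_j\alpha_j\otimes a_j
\end{equation}
for some Hermitian $n\times n$ matrices $a_\mu$.
\end{proposition}

\begin{proof}
The first assertion is Duhamel's estimate with $g=1$. For the second, put the origin at $z$. If \eqref{minimal} holds, take $g=\exp i(a_0t+\sum_ja_jx_j)$. The transformed perturbation $gYg^{-1}+i(\partial_tg+\alpha\cdot\partial g)g^{-1}$ is continuous and vanishes at the origin, so the error is $o(\ell)$.

Conversely, let $g$ achieve error $o(\ell)$ in $B(0,\ell)$. Since the identity achieves error $O(\ell)$, Lemma~\ref{rigD} shows that, after multiplication by a constant, $g=1+O(\ell)$ on $B(0,\ell/2)$. Rescale the laboratory to unit size, and put $L=\partial_t+\alpha\cdot\partial$.

Let $\psi$ be the solution of the perturbed equation whose value at time $0$ is a constant vector $v$ for $|x|<1/2$, and zero elsewhere. Let $\xi$ be the free solution with initial value $g(0)\psi(0)$. Then
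\[
L\psi=-i\ell(m\beta+Y)\psi,\qquad L\xi=-i\ell m\beta\xi .
\]
In $L^2(B(0,1/4))$, finite propagation speed and Duhamel's estimate give $\psi=v+O(\ell)$, while \eqref{ED} gives $\xi=g\psi+o(\ell)$. Hence
\[
\xi-\psi=(g-1)v+o(\ell),\qquad L(\xi-\psi)=i\ell\,Y(z)v+o(\ell).
\]
Test the second relation against a smooth scalar function $f$ supported in $B(0,1/4)$ with integral $1$. As $v$ is arbitrary,
\[
iY(z)=-\frac1\ell\int(\partial_tf+\alpha\cdot\partial f)(g-1)\,dt\,dx+o(1).
\]
The integral lies in the finite-dimensional space of matrices $1\otimes a_0+\sum\alpha_j\otimes a_j$, and therefore so does $Y(z)$. The $a_\mu$ are Hermitian because $1,\alpha_1,\dots,\alpha_d$ are Hermitian and linearly independent.
\end{proof}

In three dimensions, nonzero Pauli, scalar, pseudoscalar and axial terms all violate \eqref{minimal}. They can be gauge invariant, but they have effects of first order in the size of a laboratory, whereas a minimally coupled field of bounded strength has effects only of second order.

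The assumption of causality cannot be omitted. For $M=\R^d$ with $d\ge2$, add $|\phi\rangle\langle\phi|$ to $H_0$, where $\phi$ is bounded, normalized, and nonzero on two distant balls. Duhamel's formula gives \eqref{ED} with $g=1$ and error $O(\ell^{1+d/2})$, which is $O(\ell^2)$. Yet this law transfers amplitude instantly between the balls, so it is not minimally coupled. Adding $|\langle\phi,\psi\rangle|^2$ to the free Schr\"odinger energy shows in the same way that Theorem~\ref{thmS} needs locality.

\subsection{The Aharonov-Bohm effect}

Let $\Omega$ be connected. By Theorem~\ref{thmS}, the principle holds with zero error in all small laboratories exactly when $F=0$ and $V=0$. Lemma~\ref{radial} then gives local parallel frames, so the gauge field is determined by its holonomy. The uniqueness statement of the theorem shows that, up to changes of representation, \emph{the local laws that are exactly free in small laboratories correspond one-to-one to the conjugacy classes of homomorphisms $\pi_1(\Omega)\to U(n)$.} Outside an ideal solenoid, with $n=1$, the only parameter is the Aharonov-Bohm phase. This recovers the description by phase factors \cite{wy} without assuming that the law involves a connection.

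Hetzroni argues that the effect is due to the region in which the field strength is nonzero, and that topology serves only to describe it. When that region belongs to $\Omega$, this claim acquires a quantitative form. Suppose that the two arms of an interferometer bound a disc of area $\mathcal A$, and that the principle holds with error $K\ell^2$ near the whole disc. The holonomy $\mathcal W$ of a smooth unitary connection satisfies $|\mathcal W-1|\le C\mathcal A\sup|F|$ \cite{cv}. Mollification, as in Lemma~\ref{radial}, extends this bound to our gauge fields. Hence
\[
K\ \ge\ \frac{|\mathcal W-1|}{C\mathcal A}.
\]
A shift of the fringes thus sets a lower bound on the departure from exact equivalence somewhere near the disc, even if every small laboratory along the arms is exactly free.

\section{Conclusion}

\subsection{Ontology}

The gauge field enters these results as a consequence of an empirical hypothesis about the particle. If small laboratories agree with the free theory to the stated accuracy, then the law defines a connection, and the residual disagreement controls its curvature. In the non-relativistic case the law has been shown to fix the connection and the potential up to isomorphism, so it singles out no particular gauge. In the relativistic case, Theorem~\ref{thmD}(a) shows that the inference does not depend on access to arbitrarily small distances. Finite accuracy at one scale yields a minimally coupled model with a known error.

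\subsection{Fiber Bundles and the Scope of the Principle}

The Hilbert space with which we began contains no information about a bundle, since every vector bundle has a measurable trivialization. The bundle is supplied by the law. Nontrivial bundles do occur: the monopole bundle over $\R^3\setminus\{0\}$ satisfies condition (ii) of Theorem~\ref{thmS}, and is recovered from its energy form.

The results concern one particle on a flat background, and the class of changes of representation is an input. They determine how the particle couples to the field, but give no equation for the field itself. One case also remains open. If $\eps(\ell)=o(\ell)$ but the integral in Theorem~\ref{thmD}(b) diverges, part (a) shows that the law is an operator-norm limit of minimally coupled laws on bounded time intervals. I have not shown that this limit is itself given by a connection.

\end{document}
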